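\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathcal{R}}

\title{A partial simplification of the proof that $R(K_4-e,K_7)=28$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Call a graph of order $n$ a \emph{$(G_1,G_2;n)$ graph} if $G_1$ is not a subgraph of it and $G_2$ is not a subgraph of its complement. The \emph{Ramsey number} $R(G_1,G_2)$ is the least $n$ for which the set $\R(G_1,G_2;n)$ of such graphs is empty. We write $J_4$ for $K_4-e$. Thus a $(J_4,K_7;n)$ graph has no edge in two triangles and no seven independent vertices.

The complement of the Schl\"afli graph shows that $R(J_4,K_7)\ge 28$. The upper bound was lowered to 31 by Boza and to 30 by Boza and Portillo (see \cite{Wesley} for this history), and then to 29 by Lidick\'y and Pfender, who used flag algebras \cite{LP}. Wesley recently closed the gap \cite{Wesley}.

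\begin{theorem}[Wesley]\label{ThmMain}
$R(J_4,K_7)=28$.
\end{theorem}

His proof, the only one we know of, splits according to the minimum degree $\delta$ of a $(J_4,K_7;28)$ graph and calls a SAT solver for each of $\delta=7,8,9,10$.

\textbf{This note falls short of an independent simpler proof of Theorem \ref{ThmMain}.} We still rely on three of Wesley's computations, stated in Proposition \ref{PropSAT}, and they account for most of the running time he reports. Our contribution is to replace all of his other solver calls by short arguments that can be checked by hand.

A $J_4$-free graph is \emph{saturated} if adding any new edge creates a $J_4$. For a vertex $v$, let $G_v^+$ and $G_v^-$ be the subgraphs induced by the neighbors of $v$ and by the non-neighbors other than $v$, respectively. We prove the following without a computer. The only outside result needed is $R(K_3,K_6)=18$, which has an elementary proof \cite{Kery,Cariolaro}.

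\begin{theorem}\label{ThmReduction}
Let $G$ be a saturated $(J_4,K_7;28)$ graph. Then $\delta(G)\le 9$. If $\delta(G)=9$, then $\Delta(G_v^-)=7$ for some vertex $v$ of degree $9$.
\end{theorem}

The table shows which parts of \cite{Wesley} are replaced.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Step & In \cite{Wesley} & Here\\
\hline
$\delta=10$ & 8 formulas and the list $\R(K_3,K_6;17)$ & Lemma \ref{LemTen}\\
$\delta=9$, excluding degrees $8,9,10$ in $G_v^-$ & 5570 formulas, one taking 3.5 hours & Lemma \ref{LemAtMost}\\
$\delta=9$, finding a degree $\ge7$ in $G_v^-$ & 2 formulas, about 3 hours & Lemma \ref{LemAtLeast}\\
\hline
$\delta=9$, excluding degree $7$ in $G_v^-$ & 23577 formulas & not replaced\\
$\delta=8$ & 6818 batched formulas & not replaced\\
$\delta=7$ & 24976 formulas & not replaced\\
\hline
\end{tabular}
\end{center}

The division by minimum degree is Wesley's, as are the statements $\delta\le9$ and Lemma \ref{LemAtLeast} (his Lemmas 7 and 8). He reports an unsuccessful attempt to prove the first of these by hand. Our proof of Lemma \ref{LemAtLeast} starts from his observation that a triangle in $G_v^-$ must split $N(v)$ into three triples, and from his use of $R(K_3,K_6)=18$ to find such a triangle. To our knowledge, the remaining arguments in Section \ref{SectionProof} are new.

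Section \ref{SectionSAT} lists the computations we import, Section \ref{SectionBasic} collects elementary facts, and Section \ref{SectionProof} proves Theorem \ref{ThmReduction} and deduces Theorem \ref{ThmMain}.

\section{The remaining SAT computations}\label{SectionSAT}

Nothing in this section is used for Theorem \ref{ThmReduction}. We have not rerun any of these computations.

Shetler, Wurtz and Radziszowski \cite{SWR} confirmed McNamara's result $R(J_4,K_6)=21$ by computer. They also found the 24976 graphs in $\R(J_4,K_6;20)$ and the 6817238 graphs in $\R(J_4,K_6;19)$. Wesley used these two lists and the 23577 graphs in $\R(J_4,K_5;10)$ to obtain the following.

\begin{proposition}[{\cite[Sections 4.3--4.5]{Wesley}}]\label{PropSAT}
No $(J_4,K_7;28)$ graph $G$ has any of these properties:
\begin{enumerate}[(i)]
\item $\delta(G)=7$;
\item $\delta(G)=8$;
\item $\delta(G)=9$, and for some vertex $v$ of degree $9$ the graph $G_v^-$ has a vertex $w$ of degree exactly $7$.
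\end{enumerate}
\end{proposition}

In (i) and (ii), the solver shows that no graph on the relevant list can occur as the non-neighborhood of a vertex of minimum degree. In (iii), it does the same for the ten vertices of $G_v^-$ that are neither $w$ nor adjacent to $w$. This is the subcase $k=7$ in the proof of \cite[Lemma 9]{Wesley}.

\section{Notation and basic results}\label{SectionBasic}

From now on $G$ is a $(J_4,K_7;28)$ graph. We write $N(v)$ for the open neighborhood of $v$ and put $\mu(u,v)=|N(u)\cap N(v)|$. A \emph{single} at $v$ is an isolated vertex of $G_v^+$, that is, a neighbor $x$ such that the edge $vx$ lies in no triangle. The following facts are folklore.

\begin{proposition}\label{PropBasic}
Let $u$ and $v$ be distinct vertices of $G$.
\begin{enumerate}[(i)]
\item The set $N(u)\cap N(v)$ is independent. If $u$ and $v$ are adjacent, then $\mu(u,v)\le1$.
\item The graph $G_v^+$ has at most six components, each a vertex or an edge.
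\item If $G_v^+$ has six components, then every vertex of $G_v^-$ is adjacent to a single at $v$.
\item The graph $G_v^-$ has no independent set of size $6$.
\end{enumerate}
\end{proposition}

\begin{proof}
A failure of (i) gives an edge in two triangles. By (i), $G_v^+$ has maximum degree at most 1, and one vertex from each component forms an independent set. This proves (ii).

A vertex $w$ of $G_v^-$ misses at least one end of each edge of $G_v^+$, again by (i). If it also misses every single, then it misses a vertex in each component. With six components this gives seven independent vertices, which proves (iii). Finally, $v$ can be added to any independent set of $G_v^-$, which proves (iv).
\end{proof}

For completeness we recall the lower bound. The eigenvalue argument is Cvetkovi\'c's inertia bound (see \cite{BH}).

\begin{proposition}\label{PropLower}
$R(J_4,K_7)\ge28$.
\end{proposition}

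\begin{proof}
The complement of the Schl\"afli graph is strongly regular with parameters $(27,10,1,5)$ and spectrum $10^1,1^{20},(-5)^6$ \cite{BH}. Each edge lies in exactly one triangle, so there is no $J_4$. The quadratic form of the adjacency matrix is positive definite on a subspace of dimension 21, and it vanishes on the vectors supported on an independent set $I$. Hence $|I|\le27-21=6$.
\end{proof}

\section{Proof of Theorems \ref{ThmMain} and \ref{ThmReduction}}\label{SectionProof}

\subsection{$\delta\ge10$}

The first lemma needs no assumption on the minimum degree.

\begin{lemma}\label{LemTen}
We have $\Delta(G)\le10$, and every edge at a vertex of degree $10$ lies in a triangle. Consequently $\delta(G)\le9$.
\end{lemma}

\begin{proof}
Proposition \ref{PropBasic}(ii) gives $\Delta(G)\le12$. A vertex $v$ of degree $d\ge11$ has six components in $G_v^+$, of which $12-d\le1$ are singles. By Proposition \ref{PropBasic}(iii), some single is adjacent to all $27-d\ge15$ vertices of $G_v^-$, which is impossible. So $\Delta(G)\le10$.

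Suppose that a vertex $v$ of degree 10 has a single. Then $G_v^+$ has six components, exactly two of which are singles, say $z$ and $z'$. Each of the 17 vertices of $G_v^-$ is adjacent to $z$ or $z'$, so we may assume that $z$ has nine neighbors there and hence has degree 10. Since $v$ is a single at $z$, the graph $G_z^+$ also has six components and exactly two singles, $v$ and $v'$.

The sets $N(v)$ and $N(z)$ are disjoint. Hence $z'\ne v'$, and exactly eight vertices lie in neither set. By Proposition \ref{PropBasic}(iii), applied at $v$ and at $z$, all eight are adjacent to both $z'$ and $v'$. They are therefore independent, a contradiction.

If $\delta(G)\ge10$, then $G$ is 10-regular and its 140 edges are partitioned into triangles. But 3 does not divide 140.
\end{proof}

\subsection{$\delta=9$}

For nonadjacent $v$ and $w$, the degree of $w$ in $G_v^-$ is $|N(w)\setminus N(v)|$. We first bound this quantity from above. This is the only step that needs saturation.

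\begin{lemma}\label{LemAtMost}
Suppose that $G$ is saturated and $\delta(G)=9$. Then $|N(v)\setminus N(w)|\le7$ for all nonadjacent vertices $v$ and $w$.
\end{lemma}

\begin{proof}
Suppose that $|N(v)\setminus N(w)|\ge8$. Adding the edge $vw$ creates a $J_4$, so $v$ and $w$ have a common neighbor $p$.

We may assume that $vp$ lies in a triangle. Indeed, if it does not, then $\deg v=9$ by Lemma \ref{LemTen}, and so $\mu(v,w)=1$. Adding $vw$ then creates only the triangle $vwp$, so by saturation $wp$ already lies in a triangle. Since $|N(w)\setminus N(v)|\ge8$, we can exchange $v$ and $w$.

Let $vpp'$ be the triangle on $vp$, and let $X=N(v)\setminus N(w)$. Then $p'\in X$, and $p'$ is isolated in $G[X]$. The graph $G[X]$ has at most five components, because $w$ has no neighbor in $X$. As $|X|\ge8$ and $p'$ is isolated, it has exactly five components, and at most one isolated vertex besides $p'$.

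The vertex $p$ has at most one neighbor in each of $N(v)$ and $N(w)$. So it has a set $Y$ of $9-4=5$ neighbors outside $\{v,w\}\cup N(v)\cup N(w)$. Each $y\in Y$ is adjacent to the whole of some component of $G[X]$, since otherwise $y$, $w$ and one vertex from each component would be independent. By Proposition \ref{PropBasic}(i), that component is neither an edge nor $\{p'\}$. So $G[X]$ has a second isolated vertex $s$, and $Y\subseteq N(p)\cap N(s)$. Thus $Y$ is independent, and $Y\cup\{p',w\}$ is an independent set of size 7.
\end{proof}

For the matching lower bound, we show that a counterexample would give three perfect matchings of the cube that cannot fit together.

\begin{lemma}\label{LemAtLeast}
Suppose that $\delta(G)=9$. Then $\Delta(G_v^-)\ge7$ for some vertex $v$ of degree $9$.
\end{lemma}

\begin{proof}
Suppose not. Then $\mu(u,a)\ge\deg a-6\ge3$ whenever $\deg u=9$ and $a$ is a vertex of $G_u^-$. The vertices of a triangle in $G_u^-$ have pairwise disjoint sets of neighbors in $N(u)$, by Proposition \ref{PropBasic}(i). This gives the following.
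\begin{itemize}
\item[$(\ast)$] If $\deg u=9$ and $T$ is a triangle in $G_u^-$, then every vertex of $T$ has degree 9, and the sets $N(a)\cap N(u)$ with $a\in T$ partition $N(u)$ into three triples.
\end{itemize}

\emph{Step 1: $G$ is $9$-regular.} Let $\deg u=9$. The graph $G_u^-$ has 18 vertices and no independent set of size 6, so it contains a triangle $T$, because $R(K_3,K_6)=18$. Suppose that $u$ has a neighbor $y$ of degree 10. By Lemma \ref{LemTen} there is a triangle $uyy'$. By $(\ast)$, each of $y$ and $y'$ has just one neighbor in $T$, so $uyy'$ lies in $G_a^-$ for some $a\in T$. Since $\deg a=9$, applying $(\ast)$ at $a$ gives $\deg y=9$, a contradiction.

Hence all neighbors of a vertex of degree 9 have degree 9. Every non-neighbor of $u$ shares a neighbor with $u$, so $G$ is 9-regular.

\medskip
\emph{Step 2: coordinates.} By Proposition \ref{PropBasic}(ii), each vertex lies in three or four triangles. Since 3 does not divide $28\cdot4$, some vertex $v$ lies in exactly three. Then $G_v^+$ consists of three edges $x_i^+x_i^-$ and three singles $z_1,z_2,z_3$. Put $H=G_v^-$.

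Give each vertex $w$ of $H$ a vector in $\{+,-,0\}^3$. Its $i$th entry is $+$ if $w$ is adjacent to $x_i^+$, is $-$ if $w$ is adjacent to $x_i^-$, and is $0$ if $w$ is adjacent to neither. Each of $x_i^+$ and $x_i^-$ has seven neighbors among the 18 vertices of $H$, so exactly four vertices have $i$th entry $0$.

Every vertex of $H$ is adjacent to some $z_k$, by Proposition \ref{PropBasic}(iii). Together with $(\ast)$, this describes the triangles of $H$.
\begin{itemize}
\item[$(\ast\ast)$] In a triangle of $H$, each vertex is adjacent to exactly one $z_k$ and has exactly one zero entry. All three $z_k$ occur, and in each coordinate the three entries are $+$, $-$ and $0$ in some order.
\end{itemize}

Let $D$ be the set of vertices of $H$ with a zero entry. If $w$ has $i$th entry $0$, then the triangle $vx_i^+x_i^-$ lies in $G_w^-$. Applying $(\ast)$ at $w$ has two consequences. First, every neighbor of $w$ has a neighbor in this triangle, so the four vertices with $i$th entry $0$ are independent. Second, $\mu(v,w)=3$, so $w$ has six neighbors in $H$. These six cannot be independent, and therefore \emph{every vertex of $D$ lies in a triangle of $H$}.

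By $(\ast\ast)$, each vertex of $D$ has exactly one zero entry. Thus $|D|=12$, and $D$ is partitioned into the sets $D_k=D\cap N(z_k)$ for $k=1,2,3$.

\medskip
\emph{Step 3: three matchings of the cube.} Regard the vector of $w\in D$ as an edge of the cube $\{+,-\}^3$, whose ends are obtained by replacing the zero with either sign. The position of the zero is the \emph{direction} of the edge.

Distinct vertices $w,w'\in D_k$ give disjoint edges. Suppose instead that both edges contain $(\varepsilon_1,\varepsilon_2,\varepsilon_3)$. In some coordinate both vectors are nonzero, and hence equal. So $w$ and $w'$ have a common neighbor besides $z_k$, and they are nonadjacent. Then
\[
\{w,\ w',\ x_1^{-\varepsilon_1},\ x_2^{-\varepsilon_2},\ x_3^{-\varepsilon_3}\}\cup\{z_j:j\ne k\}
\]
is an independent set of size 7. It follows that $|D_k|\le4$ for each $k$. Since $|D|=12$, each $D_k$ is a perfect matching of the cube.

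The four edges of $D_k$ cannot all have the same direction $i$, for then $D_k\cup\{x_i^+\}\cup\{z_j:j\ne k\}$ would be independent. A perfect matching of the cube has an even number of edges in each direction, because a face has four vertices. So $D_k$ omits one direction and uses each of the others twice. It therefore consists of two parallel edges in one face, and two parallel edges of another direction in the opposite face.

Each direction occurs four times in $D$, so it is omitted by exactly one $D_k$. Renumber the $z_k$ so that $D_k$ omits direction $k$. After exchanging $x_k^+$ with $x_k^-$ where necessary, the vectors are
\[
\begin{array}{lll}
D_1: & (+,0,\pm), & (-,\pm,0),\\
D_2: & (\pm,+,0), & (0,-,\pm),\\
D_3: & (0,\pm,+), & (\pm,0,-).
\end{array}
\]
The vertex of $D_1$ with vector $(+,0,+)$ lies in a triangle of $H$. By $(\ast\ast)$, this triangle contains a vertex of $D_3$ whose vector differs from $(+,0,+)$ in every coordinate. But every vector in $D_3$ has third entry $+$ or second entry $0$, a contradiction.
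\end{proof}

Lemmas \ref{LemTen}, \ref{LemAtMost} and \ref{LemAtLeast} together prove Theorem \ref{ThmReduction}.

\subsection{$\delta\le8$ and the deduction of Theorem \ref{ThmMain}}

Here we use the computations of Section \ref{SectionSAT}. Suppose that a $(J_4,K_7;28)$ graph exists. Adding edges creates no new independent sets, so we may take a saturated one, $G$. For each vertex $v$, Proposition \ref{PropBasic}(iv) and $R(J_4,K_6)=21$ show that $G_v^-$ has at most 20 vertices. Hence $\delta(G)\ge7$.

By Theorem \ref{ThmReduction}, $G$ has one of the three properties excluded by Proposition \ref{PropSAT}. So $R(J_4,K_7)\le28$, and Proposition \ref{PropLower} gives equality. \qed

\section{Concluding Remarks}

Without any computation from \cite{Wesley}, Lemma \ref{LemTen} already recovers Boza's bound $R(J_4,K_7)\le31$. A $(J_4,K_7;31)$ graph has minimum degree at least 10, since $R(J_4,K_6)=21$. Applying the lemma to its induced subgraphs of order 28 shows that it is 10-regular, with every edge in a triangle. This is impossible, because it has 155 edges.

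We did not find a proof by hand of any part of Proposition \ref{PropSAT}. Part (iii) seems the most approachable. It would suffice to show that, when $\delta=9$, no vertex lies in exactly three or exactly five triangles. Every vertex would then lie in four, contrary to the divisibility argument in Step 2 above.

\section*{AI Declaration}
This note was written by an AI model. No code was run in preparing it.

\begin{thebibliography}{9}
\bibitem{BH} A. E. Brouwer and W. H. Haemers, \emph{Spectra of Graphs}, Springer, 2012.
\bibitem{Cariolaro} D. Cariolaro, On the Ramsey number $R(3,6)$, \emph{Australas. J. Combin.} 37 (2007), 301--304.
\bibitem{Kery} G. K\'ery, On a theorem of Ramsey (in Hungarian), \emph{Mat. Lapok} 15 (1964), 204--224.
\bibitem{LP} B. Lidick\'y and F. Pfender, Semidefinite programming and Ramsey numbers, \emph{SIAM J. Discrete Math.} 35 (2021), 2328--2344.
\bibitem{SWR} D. S. Shetler, M. A. Wurtz and S. P. Radziszowski, On some multicolor Ramsey numbers involving $K_3+e$ and $K_4-e$, \emph{SIAM J. Discrete Math.} 26 (2012); arXiv:1201.0554.
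\bibitem{Wesley} W. J. Wesley, The exact value of the Ramsey number $R(K_4-e,K_7)$, arXiv:2606.17021, 2026.
\end{thebibliography}

\end{document}
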